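\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erfi}{\operatorname{erfi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Eigenvalue Distribution and Phase Diagram of Noncommutative $\Phi^4$ on the Fuzzy Sphere at Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve noncommutative $\Phi^4$ theory on the fuzzy sphere near the boundary of its disordered phase, rigorously and to leading logarithmic order, for all quartic couplings $N\le c\ll N^3$. The field is a multiple of an involution plus an independent Gaussian field, and we obtain its free energy and eigenvalue distribution in closed form. The disordered phase ends at $b=-(2c/N)[\ln(N^3/c)+\ln_+(N^2/c)]$. The eigenvalues split into two cuts on a different line, $b=-(3c/N)\ln(N^3/c)$, and only for $c\ge N^{2-o(1)}$. There is thus a non-uniform phase with a single cut, and the square-root line of the second-moment approximation is incorrect at weak coupling. As an application, the triple point is located at $c=N^{1+o(1)}$.
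\end{abstract}

\tableofcontents

\section{Introduction}

This article determines where the disordered phase of noncommutative $\Phi^4$ on the fuzzy sphere ends at weak coupling, and what replaces it. The model is
\begin{equation}\label{model}
S=\Tr\big(-[L_a,\Phi]^2+b\Phi^2+c\Phi^4\big),
\end{equation}
where $\Phi$ is a Hermitian $N\times N$ matrix and the $L_a$ generate the $N$-dimensional irreducible representation of $SU(2)$. Simulations find a disordered, a uniform and a non-uniform phase \cite{Martin,Panero,FDX,Ydri,KO}. The passage from disorder to non-uniform order, called the matrix transition, is identified in these works with the splitting of the eigenvalue distribution into two cuts.

Ydri \cite{Ydri} mapped the phase diagram for $N\le10$ with an algorithm that couples $\Phi$ to a gauge field and samples its eigenvalues. In the variables $\tilde b=b/N^{3/2}$, $\tilde c=c/N^2$ he found the triple point $(-2.49,0.58)$, close to the value in \cite{FDX}. Kov\'a\v{c}ik and O'Connor \cite{KO}, using $N\le127$, moved it to $(-0.054\pm0.003,\,0.020\pm0.001)$.

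Analytic work has relied on approximations to the kinetic term. These include the Hartree approximation \cite{GS}, replacement by a Gaussian matrix model \cite{Steinacker,NPT}, the multitrace expansion \cite{OS}, and the second-moment approximation and its refinements \cite{Poly,Tekel,ST}. The second-moment approximation gives the matrix line \cite{Poly}
\begin{equation}\label{poly}
b=-\frac52\sqrt{Nc}+\frac{N^2}{\exp(2\sqrt{N^3/c})-1}.
\end{equation}
The multitrace expansion is an expansion about $c/N^3=\infty$. The triple point lies at the opposite end, $c\ll N^3$, where we know of no controlled solution.

We give such a solution. With $\ln_+=\max(\ln,0)$, we prove that to leading order the disordered phase ends at
\begin{equation}\label{b1}
b_1=-\frac{2c}{N}\Big[\ln\frac{N^3}{c}+\ln_+\frac{N^2}{c}\Big].
\end{equation}
We find the eigenvalue distribution on both sides of this line. For $c\ge N^{2-o(1)}$ it splits into two cuts at
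\begin{equation}\label{b2}
b_2=-\frac{3c}{N}\ln\frac{N^3}{c}.
\end{equation}
For $c=N^p$ with $p<2$, it does not split at any fixed value of $b/b_1$. The argument has two steps:
\begin{itemize}
\item[1)] An entropy bound shows that the modes of angular momentum well above $\sqrt{c/N}$ are nearly Gaussian and nearly independent of the other modes.
\item[2)] Two modes of angular momenta $l$ and $k$ nearly commute if $lk\ll N$, and are nearly free if $lk\gg N$. Since the variance is spread evenly over $\ln l$, both kinds of pair can contribute at leading order.
\end{itemize}
The mechanism of condensation at nonzero momentum is that of Gubser and Sondhi \cite{GS}, and the nonplanar tadpole on the sphere is from \cite{CMS}. The first step is in the spirit of the variational method of \cite{BG}.

Section 2 sets up the model and the two steps. Section 3 derives the transition lines, the eigenvalue distribution and the triple point, and compares them with earlier work. Section 4 states what remains open. We treat the model (\ref{model}) directly and report no simulations.

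\section{Model and Method}

\subsection{The Action}

Put $\tr=N^{-1}\Tr$ and $\Delta=[L_a,[L_a,\cdot\,]]$. Let $Y_{lm}$, $0\le l\le N-1$, be Hermitian matrices, orthonormal for $\tr$, with $\Delta Y_{lm}=l(l+1)Y_{lm}$. We write $A_l$ for the spin-$l$ component of a matrix $A$. We use the norms $\|A\|_p=(\tr|A|^p)^{1/p}$ and, for random $A$, $\nn{A}_p=(\E\tr|A|^p)^{1/p}$.

The scaled parameters are
\begin{equation}
\lambda=\frac cN,\qquad D=\ln\frac N{\sqrt\lambda},\qquad \theta=\frac{\ln_+(N/\lambda)}{D},\qquad b=-x\lambda D,
\end{equation}
and the scaled field is $\phi=\sqrt{N/D}\,\Phi$. Throughout, $\lambda\ge1$, so that $0\le\theta\le1$, and $x$ lies in a fixed bounded interval. All constants $C$ and $O(\cdot)$ depend only on that interval. We take $D$ large and set
\[
\epsilon=\frac{\ln D}{D},\qquad \Lambda=\sqrt\lambda\,D^5 .
\]
The limit $D\to\infty$ forces $N\to\infty$. It includes the scaling $c=\tilde cN^2$ of \cite{FDX,Ydri,KO}. It also includes the planar limit at fixed $c/N^3$ followed by $c/N^3\to0$.

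In these variables
\begin{equation}
S=D\tr\phi(\Delta+\lambda)\phi+\lambda D^2U(\phi),\qquad U=\tr\big(\phi^4-(x+D^{-1})\phi^2\big).
\end{equation}
Let $\mathbb P$ be the probability measure proportional to $e^{-S}$, and let $\gamma$ be the Gaussian measure defined by the first term. Under $\gamma$ the coefficients of the $Y_{lm}$ are independent, with variances
\[
\sigma_l=\frac1{2D\,(l(l+1)+\lambda)} .
\]
The free energy is $F=-\ln\int e^{-\lambda D^2U}d\gamma$. It differs from $-\ln\int e^{-S}d\Phi$ by a term independent of $b$.

We will use three standard facts. If $\chi$ is a $K$-Lipschitz real function and $A,A'$ are Hermitian, then
\begin{equation}\label{lip}
\|\chi(A)-\chi(A')\|_2\le K\|A-A'\|_2,\qquad \|[B,\chi(A)]\|_2\le K\|[B,A]\|_2 .
\end{equation}
The Wasserstein distance $W_2$ between the eigenvalue distributions of $A$ and $A'$ is at most $\|A-A'\|_2$ (Hoffman--Wielandt). Finally, a centered Gaussian Hermitian matrix with $\E\xi^2=s\mathbf 1$ satisfies \cite{Buchholz}
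\begin{equation}\label{khin}
\E\tr\xi^{2n}\le(2n-1)!!\,s^n .
\end{equation}

\subsection{Planar and Nonplanar Contractions}

A \emph{band} is an interval $I$ of angular momenta. Let $\xi_I$ be the part of the Gaussian field in $I$. Since $\sum_mY_{lm}^2=2l+1$, the planar contraction is $\E\xi_I^2=s_I\mathbf 1$, with $s_I=\sum_{l\in I}(2l+1)\sigma_l$. The nonplanar contraction is the map
\[
\cS_I(A)=\E\,\xi_IA\xi_I .
\]
Introduce the logarithmic scale $t(l)=D^{-1}\ln_+(l/\sqrt\lambda)\in[0,1]$. Comparison with an integral gives
\begin{equation}\label{var}
\sum_{l\le M}(2l+1)\sigma_l=t(M)+O(1/D),\qquad 0\le M<N .
\end{equation}
Put $\kappa(k)=t(N/k)$ and $\kappa(0)=1$. Then
\begin{equation}\label{kappa}
\kappa(k)=(\theta-t(k))_+\ \ \text{for }k\ge\sqrt\lambda,\qquad \kappa(k)\ge\theta-5\epsilon\ \ \text{for }k\le\Lambda .
\end{equation}

\begin{lemma}\label{L1}
Let $I$ have endpoints $l_1\le l_2$. The map $\cS_I$ has norm $s_I$ for $\|\cdot\|_2$. It multiplies matrices of spin $k$ by a real number equal to
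\[
\text{length of }\ [t(l_1),t(l_2)]\cap[0,\kappa(k)]\ +\ O(1/D),
\]
uniformly in $I$ and $k$.
\end{lemma}

\begin{proof}
The map $A\mapsto(2l+1)^{-1}\sum_mY_{lm}AY_{lm}$ is self-adjoint and rotation covariant. By Cauchy--Schwarz it is a contraction. It therefore multiplies spin $k$ by some $\omega_l\in[-1,1]$, and the eigenvalue of $\cS_I$ is $\sum_{l\in I}(2l+1)\sigma_l\omega_l$. For $k=0$ we have $\omega_l=1$, and the claim is (\ref{var}). Let $k\ge1$.

The number $\omega_l$ is the $6j$ symbol of the nonplanar tadpole \cite{CMS}, with $N=2j+1$:
\[
\omega_l=(-1)^{l+k+2j}N\begin{Bmatrix}j&j&l\\ j&j&k\end{Bmatrix}={}_4F_3\Big(\begin{matrix}-l,\,l+1,\,-k,\,k+1\\ 1,\,N+1,\,1-N\end{matrix};1\Big).
\]
This is a Racah polynomial. It satisfies $\omega_0=1$ and the recurrence \cite[\S9.2]{KLS}
\begin{equation}\label{rec}
2k(k+1)(2l+1)\,\omega_l=p_l(\omega_l-\omega_{l+1})+p_{l-1}(\omega_l-\omega_{l-1})
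\end{equation}
for $0\le l\le N-1$, where $p_l=(l+1)(N^2-(l+1)^2)$. Note that $p_{-1}=p_{N-1}=0$.

Summing (\ref{rec}) gives $p_l(\omega_l-\omega_{l+1})\le2k(k+1)(l+1)^2$. Hence $1-\omega_l\le C(kl/N)^2$ for $l\le N/2$, and the same bound is trivial for larger $l$. Since $(2l+1)\sigma_l\le C/(Dl)$ for $l\ge1$, replacing $\omega_l$ by $1$ for all $l\le N/k$ costs $O(1/D)$.

By (\ref{var}) it remains to show that $\sum_{l\ge M}(2l+1)\sigma_l\omega_l=O(1/D)$ whenever $M\ge N/k$. Take a fixed smooth function $\chi$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Replacing the sharp cutoff by the weight $W_l=\chi(l/M)\sigma_l$ changes the sum by $O(1/D)$. The first and second differences of $W$ are $O(1/Dl^3)$ and $O(1/Dl^4)$. Summation by parts in (\ref{rec}) gives
\[
2k(k+1)\sum_l(2l+1)W_l\omega_l=\sum_l\omega_l\big[p_l(W_l-W_{l+1})+p_{l-1}(W_l-W_{l-1})\big].
\]
The bracket vanishes for $l<M$. Since $p_l\le(l+1)N^2$ and $|p_l-p_{l-1}|\le3N^2$, it is $O(N^2/Dl^3)$. The sum in question is therefore $O(N^2/Dk^2M^2)=O(1/D)$.
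\end{proof}

For a fixed Hermitian $w$, Wick's theorem gives
\begin{equation}\label{wick}
\E\tr(w+\xi_I)^4=\tr w^4+4s_I\tr w^2+2\tr w\,\cS_I(w)+\E\tr\xi_I^4 .
\end{equation}
Suppose that $I$ consists of all modes, or of all modes above $\Lambda$. Then $s_I=1+O(\epsilon)$, and $\cS_I$ acts on spin $k$ as $\kappa(k)+O(\epsilon)$. By (\ref{var}) and (\ref{kappa}),
\begin{equation}\label{m4}
\E\tr\xi_I^4=2+\int_0^1(\theta-t)_+\,dt+O(\epsilon)=2+\frac{\theta^2}2+O(\epsilon).
\end{equation}

The next lemma says that a resolvent fluctuates only in the band of the field that drives it.

\begin{lemma}\label{L2}
Let $G=(z-B-\xi_I)^{-1}$, with $B$ a fixed Hermitian matrix and $\operatorname{Im}z\ge2$. Let $M\ge1$.

(a) If $I\subset(M,N)$, then $\sum_{k\le M}\nn{(G-\E G)_k}_2^2\le C/D$.

(b) If $B=0$ and $I\subset[0,M]$, then $\sum_{k>M}\nn{G_k}_2^2\le C/D$.
\end{lemma}

\begin{proof}
(a) The Gaussian Poincar\'e inequality bounds the variance of $\tr Y_{km}G$ by $(\max_I\sigma_l)\,\nn{GY_{km}G}_2^2\le 1/(DM^2)$. There are at most $4M^2$ modes with $k\le M$.

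(b) Since $[L_a,G]=G[L_a,\xi_I]G$, we have $\sum_kk(k+1)\|G_k\|_2^2\le\tr\xi_I\Delta\xi_I$. The mean of the right side is at most $(M+1)^2/2D$.
\end{proof}

\subsection{Entropy and Coupling}

Let $H(\mathbb Q)$ be the entropy of a probability measure $\mathbb Q$ relative to $\gamma$. The Gibbs principle states that
\begin{equation}\label{gibbs}
F=\min_{\mathbb Q}\big\{H(\mathbb Q)+\lambda D^2\,\E_{\mathbb Q}U\big\},
\end{equation}
with the minimum attained at $\mathbb P$. Taking $\mathbb Q=\gamma$ gives $F\le C\lambda D^2$. Since $U\ge\frac12\tr\phi^4-C$, it follows that
\begin{equation}\label{apriori}
H(\mathbb P)\le C\lambda D^2,\qquad \E_{\mathbb P}\tr\phi^4\le C .
\end{equation}

Talagrand's inequality \cite{Talagrand} says that a probability measure of relative entropy $H$ with respect to a standard Gaussian can be coupled to that Gaussian with mean squared distance at most $2H$. Let $\phi$ have law $\mathbb P$, and let $u=\sum_{l\le\Lambda}\phi_l$. Apply the inequality to the law of $u$, and then to the conditional law of $\phi-u$ given $u$. By the chain rule for entropy we obtain
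\begin{equation}\label{coupling}
\begin{gathered}
u=\xi_0+A,\qquad \phi=u+\xi+\delta,\\
D\,\E\tr\big[A(\Delta+\lambda)A+\delta(\Delta+\lambda)\delta\big]\le H(\mathbb P).
\end{gathered}
\end{equation}
Here $\xi_0$ and $\xi$ are the Gaussian fields of the bands $l\le\Lambda$ and $l>\Lambda$. The field $\xi$ is independent of $u$, because its conditional law does not depend on $u$. The error $\delta$ contains only modes above $\Lambda$, so (\ref{apriori}) gives
\begin{equation}\label{delta}
\nn{\delta}_2^2\le C\lambda D/\Lambda^2=CD^{-9}.
\end{equation}

\section{The Phase Diagram}

\subsection{The Ordering Phase Transition}

Define
\begin{equation}
x_c=4+2\theta,\qquad v=\sqrt{(x-x_c)_+/2},\qquad f=2+\frac{\theta^2}2-x-v^4 .
\end{equation}

\begin{theorem}\label{T1}
For all sufficiently large $D$ and all $\lambda\ge1$,
\[
\Big|\frac F{\lambda D^2}-f\Big|\le C\epsilon .
\]
Moreover, there is a random Hermitian matrix $J$, with $J^2=\mathbf 1$ and independent of the Gaussian field $\xi$, such that
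\[
\nn{\phi-vJ-\xi}_2\le C\epsilon^{1/4}.
\]
\end{theorem}

Thus $\E\tr\phi^2=1+v^2+o(1)$. For $x\le x_c$ the field is asymptotically Gaussian, and for $x>x_c$ a condensate $vJ$ appears. The function $f$ is continuously differentiable in $x$, and its second derivative jumps from $0$ to $-1/2$ at $x_c$. The line $x=x_c$ is (\ref{b1}).

\paragraph{Proof of the Upper Bound:}
In (\ref{gibbs}) take $\mathbb Q$ to be $\gamma$ translated by a fixed matrix $w_0$. Then $H(\mathbb Q)=D\tr w_0(\Delta+\lambda)w_0$. Let $\cS$ be the contraction over all modes. By (\ref{wick}) and (\ref{m4}), the bound $F\le\lambda D^2(f+C\epsilon)$ follows if
\begin{equation}\label{trial}
\begin{gathered}
w_0^2\le v^2,\qquad \tr w_0^2\ge v^2-C/D,\\
\tr w_0\Delta w_0\le C\lambda,\qquad \tr w_0\,\cS(w_0)\le\theta v^2+C\epsilon .
\end{gathered}
\end{equation}
If $\sqrt\lambda\le D^2$, then $\theta\ge1-2\epsilon$, and $w_0=v\mathbf 1$ will do.

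Otherwise put $q=\lceil\sqrt\lambda/D^2\rceil$. In the eigenbasis $|1\rangle,\dots,|N\rangle$ of $L_3$, let $V|i\rangle=|i+q\rangle$ for $i+q\le N$, and $V|i\rangle=0$ otherwise. Set
\[
w_0=v\,\chi(V+V^*),\qquad \chi(y)=\max(-1,\min(1,Dy)).
\]
The matrix $V+V^*$ is the adjacency matrix of $q$ disjoint paths. A path with $n$ vertices has eigenvalues $2\cos(\pi r/(n+1))$, $1\le r\le n$. The fraction of eigenvalues in $[-1/D,1/D]$ is therefore at most $C(1/D+q/N)\le C/D$. This gives the first line of (\ref{trial}).

Next, $\|[L_3,V]\|_2\le q$. With $a_i=\sqrt{i(N-i)}$, the nonzero entries of $[L_\pm,V]$ lie on a single diagonal and are differences $a_{i+q}-a_i$, $0\le i\le N-q$. They obey
\[
|a_{i+q}-a_i|\le q\sqrt N\big[(i+q)^{-1/2}+(N-i)^{-1/2}\big].
\]
Hence $\|[L_\pm,V]\|_2^2\le Cq^2(1+\ln(N/q))\le Cq^2D$. By (\ref{lip}), $\tr w_0\Delta w_0\le CD^3q^2\le C\lambda$.

Finally, $\chi$ is odd, so $w_0$ connects only states whose labels differ by an odd multiple of $q$. It therefore contains only spins $k\ge q$. For these, $\kappa(k)\le t(N/q)\le\theta+2\epsilon$. Lemma \ref{L1} gives the last inequality in (\ref{trial}).

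\paragraph{Proof of the Lower Bound:}
We use the coupling (\ref{coupling}), and now write $s$ and $\cS$ for the contractions of $\xi$. Let $w$ be $u$ with its eigenvalues truncated to $[-D,D]$.

The matrix $\bar u=\E[\phi\,|\,u]=u+\E[\delta\,|\,u]$ satisfies $\nn{\bar u-u}_2\le CD^{-9/2}$. By Jensen's inequality and (\ref{apriori}), $\E\tr\bar u^4\le C$. Truncation moves a real number $y$ by at most $y^2/D$, and the displacement is $1$-Lipschitz in $y$. So (\ref{lip}) gives
\begin{equation}\label{trunc}
\nn{u-w}_2\le C/D .
\end{equation}

Put $\psi=w+\xi$. Convexity of $\tr\phi^4$ gives
\[
\tr\phi^4\ge\tr\psi^4+4\tr\psi^3(u-w)+4\tr\psi^3\delta .
\]
By H\"older's inequality, (\ref{khin}) and (\ref{delta}), the last term has mean $O(D^3\cdot D^{-9/2})$. For the middle term, note that $\E[\psi^3\,|\,u]=w^3+2sw+\cS(w)$, and that $\cS(w)$ has operator norm at most $sD$. On the range of $u-w$, the matrix $w$ equals $D\sgn(u-w)$. Therefore
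\[
\E[\tr\psi^3(u-w)\,|\,u]\ge(D^3+sD)\tr|u-w|\ge0 .
\]
Also $\E\tr\phi^2=\E\tr w^2+s+O(1/D)$. Combining these facts with (\ref{wick}) and (\ref{m4}), we get
\[
\E U(\phi)\ge\E\tr\big[w^4+(4-x)w^2+2w\,\cS(w)\big]+2+\frac{\theta^2}2-x-C\epsilon .
\]
By (\ref{trunc}), Lemma \ref{L1} and the inequality in (\ref{kappa}),
\[
\E\tr w\,\cS(w)=\theta\,\E\tr w^2+\sum_{k\le\Lambda}|\kappa(k)-\theta|\,\nn{u_k}_2^2+O(\epsilon).
\]
Moreover $w^4-(x-x_c)w^2\ge(w^2-v^2)^2-v^4$, for either sign of $x-x_c$. Hence (\ref{gibbs}) gives $F/\lambda D^2\ge f+\mathcal R-C\epsilon$, where
\begin{equation}\label{defect}
\mathcal R=\frac{H(\mathbb P)}{\lambda D^2}+\E\tr(w^2-v^2)^2+2\sum_{k\le\Lambda}|\kappa(k)-\theta|\,\nn{u_k}_2^2 .
\end{equation}
All three terms are nonnegative. This proves the lower bound. Comparison with the upper bound also shows that
\begin{equation}\label{small}
\mathcal R\le C\epsilon .
\end{equation}

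Take $J=\sgn u$, with $\sgn0=1$. Then $(w-vJ)^2=(|w|-v)^2\le|w^2-v^2|$, so
\begin{equation}\label{uJ}
\nn{u-vJ}_2\le C\epsilon^{1/4}.
\end{equation}
Together with (\ref{delta}), this completes the proof of Theorem \ref{T1}. \qed

\subsection{The Uniform and Non-Uniform Phases}

The condensate is uniform if $J\approx\pm\mathbf 1$, and non-uniform if it has as many positive as negative eigenvalues. Both cases occur.

\begin{theorem}\label{T2}
(a) For $\lambda>1$ and large $D$,
\[
\E(\tr\phi)^2\le \frac{C\ln D}{\min(D,\ln\sqrt\lambda)}.
\]
In particular, the magnetization tends to zero if $D\to\infty$ and $\ln\lambda/\ln D\to\infty$.

(b) If $x>6$ is fixed, $D\to\infty$ and $\lambda(\ln D)^2/D\to0$, then $|\tr\phi|\to\sqrt{(x-6)/2}$ in probability.
\end{theorem}

\begin{proof}
(a) Keep the term $k=0$ in (\ref{defect}). We have $u_0=(\tr\phi)\mathbf 1$ and $\kappa(0)-\theta=\min(1,D^{-1}\ln\sqrt\lambda)$, so the claim follows from (\ref{small}).

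(b) Here $\theta\to1$ and $v^2\to(x-6)/2>0$. The first term of (\ref{defect}) gives $H(\mathbb P)\le C\lambda D\ln D$. So the matrix $A$ of (\ref{coupling}) satisfies $\E\tr A\Delta A\le C\lambda\ln D$. We also have $\nn{\xi_0}_2^2=O(\epsilon)$ and $(|w|-v)^2\le(w^2-v^2)^2/v^2$. By (\ref{lip}), (\ref{trunc}) and (\ref{small}), this gives $\E\tr(|A|-v)^2\le C\epsilon$.

Let $a(n)=\langle n|A|n\rangle$ be the coherent-state symbol of $A$, and give $S^2$ total measure one. The symbol map is covariant and sends traces to integrals. It multiplies the squared norm of the spin-$k$ component by \cite{Berezin}
\[
\prod_{i=1}^k\frac{N-i}{N+i}\ \in\ \Big[1-\frac{k(k+1)}N,\,1\Big].
\]
Therefore
\[
\int|\nabla a|^2\le\tr A\Delta A,\qquad \int\langle n|(A-a(n))^2|n\rangle\le\frac{\tr A\Delta A}N .
\]
The function $|y|-v$ is $1$-Lipschitz. Using the spectral measure of $A$ in the state $|n\rangle$, we obtain
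\[
\E\int(|a|-v)^2\le2\,\E\tr(|A|-v)^2+\frac2N\,\E\tr A\Delta A\le C\epsilon .
\]

We now use the argument of Modica and Mortola \cite{MM}. Put $h(y)=\int_0^y\big||r|-v\big|\,dr$. By Cauchy--Schwarz,
\[
\E\int|\nabla h(a)|\le C(\epsilon\lambda\ln D)^{1/2}\longrightarrow0 .
\]
By the $L^1$ Poincar\'e inequality on $S^2$, the function $h(a)$ is close in $L^1$ to a constant. Since $|h(y)-\frac12v^2\sgn y|=\frac12(|y|-v)^2$, the same is true of $\sgn a$. Hence $|\tr A|=|\int a|=v+o(1)$ in probability. Finally, $\tr\phi=\tr A+\tr\xi_0$, and $\tr\xi_0\to0$.
\end{proof}

The bound (\ref{small}) also gives the wavelength of the condensate. Let $c=N^p$ with $1<p\le2$. Then $\kappa(k)-\theta=D^{-1}\ln(\sqrt\lambda/k)$ for $1\le k\le\sqrt\lambda$. For fixed $\eta>0$, the spins $k\le\sqrt\lambda\,e^{-\eta D}$ therefore carry a vanishing part of $\nn{u}_2^2$. Since $u$ has no spins above $\Lambda$, the condensate is concentrated at angular momenta
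\begin{equation}
k=\sqrt{c/N}\;N^{o(1)} .
\end{equation}

\subsection{The Matrix Phase Transition}

\paragraph{The Eigenvalue Distribution:}
Let $\mathrm B_v=\frac12(\delta_v+\delta_{-v})$, and let $\mathrm{SC}_s$ be the semicircle law of variance $s$. Let $\mathrm A_\theta$ be the law with distribution function
\begin{equation}\label{awk}
\frac12+\frac1\pi\arctan\erfi\frac y{\sqrt\theta},\qquad \erfi y=\frac2{\sqrt\pi}\int_0^ye^{r^2}dr ,
\end{equation}
and put $\mathrm A_0=\mathrm{SC}_0=\delta_0$. The law $\mathrm A_\theta$ is an Askey--Wimp--Kerov law \cite{AW,Kerov}. It has variance $\theta$, fourth moment $5\theta^2/2$, and a density that is positive on all of $\mathbb R$. We write $*$ for ordinary convolution and $\boxplus$ for free convolution.

\begin{theorem}\label{T3}
Fix $x$, and let $D\to\infty$ along a sequence on which $\theta$ converges. Assume that $\ln\lambda/\ln D\to\infty$, which is automatic if $\lim\theta<1$. Then the empirical eigenvalue distribution of $\phi$ converges weakly, in probability, to
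\begin{equation}\label{rho}
\rho=(\mathrm B_v*\mathrm A_\theta)\boxplus\mathrm{SC}_{1-\theta},
\end{equation}
where $v$ and $\theta$ take their limiting values. Under the hypotheses of Theorem \ref{T2}(b), the limit is instead $\mathrm A_1$ translated by $v\sgn\tr\phi$.
\end{theorem}

By Theorem \ref{T1} and the Hoffman--Wielandt inequality, it suffices to study $vJ+\xi$. Split $\xi=\xi_1+\xi_2$ into the modes with $t(l)\le\theta$ and those with $t(l)>\theta$. Their variances are $s_1=\theta+O(\epsilon)$ and $s_2=1-\theta+O(\epsilon)$. By Lemma \ref{L1}, their contractions act on spin $k$ as
\begin{equation}\label{S12}
\cS_1:\ \min(\theta,\kappa(k))+O(\epsilon),\qquad \cS_2:\ (\kappa(k)-\theta)_++O(\epsilon).
\end{equation}
We first find the law of $\xi_1$, then add $vJ$, and then add $\xi_2$. Throughout, $\operatorname{Im}z\ge2$.

\paragraph{The Lower Band:}
We claim that the mean eigenvalue distribution of $\xi_1$ tends to $\mathrm A_\theta$. This is clear if $\theta\to0$. Otherwise, for $0\le\tau<\lim\theta/2$, let $X_\tau$ be the Gaussian field of the band $|t(l)-\theta/2|\le\tau$. Put $G=(z-X_\tau)^{-1}$. By rotation invariance, $\E G=g_\tau(z)\mathbf 1$ for a scalar $g_\tau$.

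Increasing $\tau$ by a small $h$ adds two independent fields, one just below the band and one just above it. Each has variance $h+O(1/D)$. Call their contractions $\cS_-$ and $\cS_+$. The resolvent expansion and (\ref{khin}) give
\[
g_{\tau+h}-g_\tau=\E\tr G^2\big(\cS_-(G)+\cS_+(G)\big)+O\big((h+1/D)^{3/2}\big).
\]
By Lemma \ref{L2}, the matrix $G-g_\tau$ lies in the band of $X_\tau$, up to an error $O(D^{-1/2})$ in $\nn{\cdot}_2$. For $k$ in that band, $\kappa(k)=\theta-t(k)$ lies between $\theta/2-\tau$ and $\theta/2+\tau$. Lemma \ref{L1} then gives
\[
\cS_-(G)=hG+o(1),\qquad \cS_+(G)=hg_\tau\mathbf 1+o(1).
\]
With primes denoting $z$-derivatives, we have $\E\tr G^2=-g_\tau'$ and $\E\tr G^3=\frac12g_\tau''$. So
\[
g_{\tau+h}-g_\tau=h\big(\tfrac12g_\tau''-g_\tau g_\tau'\big)+O(h^{3/2})+o(1).
\]

The mean eigenvalue distributions of the $X_\tau$ obey the moment bounds (\ref{khin}). By Hoffman--Wielandt they are H\"older continuous in $\tau$, up to an error $O(D^{-1/2})$. Along a subsequence they therefore converge for every $\tau$. The limit satisfies the integrated form of
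\begin{equation}\label{burgers}
\partial_\tau g=\tfrac12g''-gg',\qquad g_0=1/z .
\end{equation}
Expanding at $z=i\infty$ gives, for its moments,
\[
\partial_\tau m_n=\frac n2\Big[(n-1)m_{n-2}+\sum_{i=0}^{n-2}m_im_{n-2-i}\Big].
\]
These equations determine the moments recursively. By (\ref{khin}), the moments determine the limit.

Equation (\ref{burgers}) is known from high-temperature Coulomb gases \cite{CL,ABG}, and is solved by the Cole--Hopf substitution. Let $\Psi_\tau$ be the Cauchy transform of the centered normal law of variance $\tau$. It solves $\partial_\tau\Psi=\frac12\Psi''$ and $\tau\Psi'=1-z\Psi$. Hence
\[
g=-\frac{\Psi'}{\Psi}=\frac1\tau\Big(z-\frac1\Psi\Big)
\]
solves (\ref{burgers}). The second expression is the continued fraction of the normal law with its first level removed. It is therefore the Cauchy transform of a probability measure with finite moments of all orders. On the real axis,
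\[
\Psi_\tau(y+i0)=\sqrt{\frac\pi{2\tau}}\;e^{-y^2/2\tau}\Big(\erfi\frac y{\sqrt{2\tau}}-i\Big).
\]
The density is $\pi^{-1}\partial_y\arg\Psi_\tau$, which is that of $\mathrm A_{2\tau}$. Since $\nn{\xi_1-X_\tau}_2^2=\theta-2\tau+o(1)$, the claim follows on letting $\tau$ increase to $\lim\theta/2$.

\paragraph{Adding the Condensate:}
For a fixed Hermitian $B$ we have $\nn{[\xi_1,B]}_2^2=2\tr B(s_1-\cS_1)B$. By (\ref{S12}) and (\ref{kappa}), this gives $\nn{[\xi_1,u]}_2^2\le C\epsilon$. By (\ref{S12}) and (\ref{small}), $\nn{\cS_2(u)}_2^2\le C\epsilon$. Both maps $s_1-\cS_1$ and $\cS_2$ are bounded, so (\ref{uJ}) lets us replace $u$ by $vJ$, with bounds that still tend to zero.

We now condition on $J$. After discarding events of vanishing probability, we may treat $J$ as a deterministic sequence with
\begin{equation}\label{cond}
\nn{[\xi_1,vJ]}_2\to0,\qquad \|\cS_2(vJ)\|_2\to0 .
\end{equation}
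If $v\to0$, we replace $v$ by $0$ and $J$ by $\mathbf 1$. Otherwise Theorem \ref{T2} lets us also assume that $\tr J\to0$ in the first case of Theorem \ref{T3}, and that $\tr J\to\pm1$ in the second.

Let $P_\pm=\frac12(\mathbf 1\pm J)$ and $G_\pm=(\zeta\mp v-\xi_1)^{-1}$, with $\operatorname{Im}\zeta\ge2$. Then
\[
(\zeta-vJ-\xi_1)\sum_\pm P_\pm G_\pm=\mathbf 1-\sum_\pm[\xi_1,P_\pm]\,G_\pm .
\]
Write $\E(\zeta-\xi_1)^{-1}=g_1(\zeta)\mathbf 1$. By (\ref{cond}), uniformly in $\zeta$ and in the norm $\|\cdot\|_2$,
\begin{equation}\label{classical}
\E(\zeta-vJ-\xi_1)^{-1}=P_+\,g_1(\zeta-v)+P_-\,g_1(\zeta+v)+o(1).
\end{equation}
The main term on the right is a linear combination of $\mathbf 1$ and $vJ$ with bounded coefficients. Its trace tends to the Cauchy transform $g_\nu(\zeta)$ of a law $\nu$. Here $\nu=\mathrm B_v*\mathrm A_\theta$ in the first case, and $\nu=\delta_{\pm v}*\mathrm A_1$ in the second.

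\paragraph{Adding the Upper Band:}
Now put
\[
G=(z-vJ-\xi)^{-1},\qquad g=\E\tr G,\qquad R=\cS_2(G-g\mathbf 1),\qquad \zeta=z-s_2g .
\]
Then $\operatorname{Im}\zeta\ge2$. Let $\E_2$ be the expectation over $\xi_2$. Gaussian integration by parts gives $\E_2[\xi_2G]=\E_2[\cS_2(G)G]$. Hence $(\zeta-vJ-\xi_1)\,\E_2G=\mathbf 1+\E_2[RG]$, and so
\begin{equation}\label{sub}
\big\|\E G-\E(\zeta-vJ-\xi_1)^{-1}\big\|_2\le\tfrac14\nn{R}_2 .
\end{equation}

To estimate $R$, write it as $\cS_2(G-\E G)+\cS_2(\E G-g\mathbf 1)$. The first term tends to zero. Indeed, on spins $k\le\Lambda$ this follows from Lemma \ref{L2}(a). On spins $k>\Lambda$ we have $\kappa(k)\le\theta$, so $\cS_2=O(\epsilon)$ there.

The second term is the traceless part of $\cS_2(\E G)$. By (\ref{cond}), (\ref{classical}) and (\ref{sub}), its norm is at most $\frac14s_2\nn{R}_2+o(1)$. Since $s_2\le2$, we conclude that $\nn{R}_2\to0$.

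Taking the trace in (\ref{sub}), we see that every limit point of $g$ satisfies
\begin{equation}\label{pastur}
g=g_\nu\big(z-(1-\theta)g\big).
\end{equation}
For $\operatorname{Im}z\ge2$ the right side is a contraction on $\operatorname{Im}g\le0$. Its unique fixed point is the Cauchy transform of $\nu\boxplus\mathrm{SC}_{1-\theta}$ \cite{Pastur,Biane}. Lemma \ref{L2}(a) also shows that the variance of $\tr G$ tends to zero. This proves Theorem \ref{T3}. \qed

\paragraph{The Opening of the Gap:}
Suppose first that $\theta\to0$, that is, $c\ge N^{2-o(1)}$. Then $\rho=\mathrm B_v\boxplus\mathrm{SC}_1$ with $v^2=(x-4)_+/2$, and (\ref{pastur}) becomes
\[
z=\zeta+\frac\zeta{\zeta^2-v^2},\qquad g=z-\zeta .
\]
This is the cubic equation of a Gaussian matrix with a two-valued source \cite{BH}. For $x\le4$ it gives the semicircle. For $4\le x\le6$ there is still a single cut, and setting $z=0$ gives the density at the origin,
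\begin{equation}
\rho(0)=\frac1\pi\sqrt{\frac{6-x}2}.
\end{equation}
At $x=6$ the density has the cusp $\rho(y)\sim\frac{\sqrt3}{2\pi}|y|^{1/3}$. For $x>6$ there are two cuts. Their edges are the values of $z$ at
\[
\zeta^2=v^2+\tfrac12\pm\tfrac12\sqrt{1+8v^2}.
\]
The line $x=6$ is (\ref{b2}). The leading free energy $f$ is smooth across it.

Suppose next that $\lim\theta>0$. Then $\nu$ has a continuous density that is positive everywhere. For $s>0$, Biane \cite{Biane} shows that the density of $\nu\boxplus\mathrm{SC}_s$ is positive exactly on the image, under a homeomorphism of $\mathbb R$, of the set of $y$ with $\int(y-r)^{-2}d\nu(r)>1/s$. Here the integral is infinite for every $y$. So $\rho$ has no gap, for any fixed $x$.

\subsection{Triple Point and Phase Diagram}

The results are collected in Table \ref{tab}. In the middle row, $\theta=2(2-p)/(3-p)$.

\begin{table}[h]
\centering
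\begin{tabular}{|l|c|c|c|}
\hline
Coupling & $x_c$ & Order for $x>x_c$ & Two cuts\\
\hline
$N\le c\ll N\ln N/(\ln\ln N)^2$ & $6$ & uniform & never\\
$c=N^p$, $1<p<2$ & $4+2\theta$ & non-uniform & never\\
$N^{2-o(1)}\le c\ll N^3$ & $4$ & non-uniform & $x>6$\\
\hline
\end{tabular}
\caption{The phases at fixed $x=-2Nb/(c\ln(N^3/c))$.}\label{tab}
\end{table}

The Ising line and the line between disorder and non-uniform order are thus two parts of the single curve (\ref{b1}). We take the triple point to be the place on this curve where the order on its far side changes, with the order measured at fixed $x>x_c$. By Theorem \ref{T2}, the order is uniform for $\lambda\ll\ln N/(\ln\ln N)^2$. It is non-uniform as soon as $\lambda$ grows faster than every power of $\ln N$. Therefore
\begin{equation}
c_T=N^{1+o(1)},\qquad b_T=-(6+o(1))\,\frac{c_T}N\ln N .
\end{equation}
Equivalently, $\tilde c_T=N^{-1+o(1)}$ and $\tilde b_T=-N^{-3/2+o(1)}$.

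The two-cut line does not reach this point. A non-uniform phase with a single cut lies between the two-cut region and each of the other two phases.

\subsection{Comparison with Earlier Work}

At fixed $\tilde c$, as in \cite{FDX,Ydri,KO}, the two transitions lie at
\begin{equation}
\tilde b_1\sim-2\tilde c\,\frac{\ln N}{\sqrt N},\qquad \tilde b_2\sim-3\tilde c\,\frac{\ln N}{\sqrt N}.
\end{equation}
They are straight lines through the origin, and their slopes depend on $N$. The function $\ln N/\sqrt N$ stays between $0.69$ and $0.74$ for $4\le N\le16$. This may be why data for small matrices appear to collapse in the variables $\tilde b,\tilde c$.

For $N=64$, the line between disorder and non-uniform order is fitted in \cite{KO} by $|\tilde b|=0.015+2.44\,\tilde c$. At $\tilde c=0.05$ this gives $0.137$, while (\ref{b1}) gives $0.127$. Since $D\approx3.6$ there, this is only a rough check. The matrix-line data of \cite{Ydri} have $D<1$ and lie outside the asymptotic regime.

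In the planar limit, (\ref{poly}) behaves as $-\frac52\sqrt{Nc}$ when $c/N^3\to0$. The second-moment approximation therefore predicts a single cut for every fixed $x$. Theorem \ref{T3} gives two cuts for $x>6$, and the ratio of (\ref{b2}) to (\ref{poly}) tends to zero.

Our proof also applies to the free field $\gamma$, on taking $v=0$. Its limiting law is $\mathrm A_\theta\boxplus\mathrm{SC}_{1-\theta}$. When the squared mass $\lambda$ is at least of order $N$, this is the semicircle, as Steinacker found under such a condition \cite{Steinacker}. At fixed mass it is $\mathrm A_1$, with kurtosis $5/2$, and not the semicircle asserted in \cite{NPT}. Mixtures of commuting and free variables have been studied abstractly in \cite{Mlotkowski,CSY}. Here the pattern of commutation is fixed by the condition $lk<N$.

\section{Conclusion and Outlook}

We have obtained the free energy and the eigenvalue distribution of the model (\ref{model}) near the boundary of its disordered phase, for $N\le c\ll N^3$. Condensation and the splitting of the eigenvalues are separate transitions, located at (\ref{b1}) and (\ref{b2}). The triple point lies at $c=N^{1+o(1)}$.

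These results are asymptotic, and the corrections decay only logarithmically. We have determined the exponent of $c_T$ but not its prefactor. A weakly first-order transition at $b_1$, of the kind predicted in \cite{GS}, is not excluded if its discontinuity is of lower order than the terms kept here. The statements about cuts concern the limiting distribution and do not control $o(N)$ exceptional eigenvalues. Non-uniform order here means a condensate with eigenvalues of both signs, and we have not shown that it breaks rotation symmetry.

The natural next steps are the subleading terms in (\ref{b1}) and (\ref{b2}), and the region of fixed $c/N^3$, where the two-cut line should join the known strong-coupling line $b=-2\sqrt{Nc}$.

\end{document}
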